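\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\bZ{\mathbb Z}
\def\bE{\mathbb E}
\def\cA{\mathcal A}
\def\cD{\mathcal D}
\def\cJ{\mathcal J}
\def\cK{\mathcal K}
\def\cM{\mathcal M}
\def\cP{\mathcal P}
\def\cS{\mathcal S}
\def\cW{\mathcal W}
\def\ONE{\mathbf 1}
\def\eps{\varepsilon}
\def\fm{\mathfrak m}
\def\sL{\sqrt L}
\def\BB{\dot B^s_{pq}}
\def\FF{\dot F^s_{pq}}
\def\XX{\dot X^s_{pq}}
\def\xx{\dot x^s_{pq}}
\newcommand\av[2]{\langle #1\rangle_{#2}}

\begin{document}

\title[Endpoint molecules and spectral multipliers]
{Endpoint molecular decomposition and spectral multipliers for homogeneous spaces associated to non-negative self-adjoint operators}
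\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 46E35, 42B15; Secondary 42B25, 42B35}
\keywords{Almost diagonal operators, Besov spaces, heat kernel, molecular decomposition, spectral multipliers, Triebel-Lizorkin spaces}

\begin{abstract}
We consider the homogeneous Besov and Triebel-Lizorkin spaces of a non-negative self-adjoint operator $L$
on a doubling space of dimension $d$, assuming only a Gaussian upper bound for the heat kernel.
A class of block almost diagonal operators is shown to be bounded on the sequence spaces at the critical rate of decay.
This yields molecular decompositions under an optimal integral condition on the decay of the molecules.
It also yields an endpoint multiplier theorem: for $(p,q)\ne(2,2)$ and $1/\tau-1/2=\max\{|1/p-1/2|,|1/q-1/2|\}$,
the operator $m(\sL)$ is bounded on $\FF$ if $m$ belongs locally, uniformly in the scale, to $B^{d(1/\tau-1/2)}_{\infty,\tau}$.
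On $\R^d$ neither the smoothness nor the index $\tau$ can be improved, for any $s,p,q$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Homogeneous Besov and Triebel-Lizorkin spaces attached to an operator with Gaussian heat kernel bounds were introduced by
Georgiadis, Kerkyacharian, Kyriazis and Petrushev in \cite{GKKP1}.
In \cite{GKKP2} these authors extended to such spaces the almost diagonal operators, molecules and Mihlin multipliers of Frazier and Jawerth \cite{FJ}.
The purpose of this article is to find the exact amount of decay that a molecule needs, and the exact amount of smoothness that a multiplier needs, in this theory.

Our assumptions are the following.

\smallskip
I. $(M,\rho)$ is a locally compact metric space, $\mu$ is a Radon measure with $\mu(M)=\infty$, and for some $c_0,d>0$
\begin{equation}\label{doubling}
0<|B(x,\lambda \delta)|\le c_0\lambda^d|B(x,\delta)|<\infty,\qquad x\in M,\ \delta>0,\ \lambda\ge1 .
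\end{equation}

II. $L$ is a non-negative self-adjoint operator on $L^2(M,\mu)$, and $e^{-tL}$ has a kernel with
\begin{equation}\label{gauss}
|p_t(x,y)|\le C^\star|B(x,\sqrt t)|^{-1}\exp\{-c^\star\rho^2(x,y)/t\},\qquad x,y\in M,\ t>0.
\end{equation}
The H\"older continuity, Markov, noncollapsing and reverse doubling conditions of \cite{GKKP2} will not be used.

\smallskip
For $0<u\le\infty$ put $u^\flat:=u$ if $u\le2$ and $u^\flat:=u'$, the conjugate exponent, if $u\ge2$.
Thus $|1/u-1/2|=1/u^\flat-1/2$. The relevant indices are
\begin{equation}\label{indices}
\begin{aligned}
&r:=\min\{1,p,q\}, &&\tau:=\min\{p^\flat,q^\flat\} &&\text{for } \FF,\\
&r:=\min\{1,p\}, &&\tau:=p^\flat &&\text{for } \BB,
\end{aligned}
\qquad \cJ:=\frac dr,\quad \sigma:=\frac d\tau-\frac d2 .
\end{equation}
The regularity of a multiplier $m\in C(0,\infty)$ will be measured by
\begin{equation}\label{m-norm}
\|m\|_{\alpha,\beta}:=\sup_{\delta>0}\|\eta\, m(\delta|\cdot|)\|_{B^\alpha_{\infty,\beta}(\R)},\qquad \alpha>0,\ 0<\beta\le\infty,
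\end{equation}
where $\eta$ is a fixed smooth cutoff supported away from $0$.

In \cite[Theorems 7.4, 7.5]{GKKP2} synthesis molecules decay with a power larger than $\cJ$,
analysis molecules decay with a power larger than $\cJ+d$, and the cancellation $\fm=L^Kb$ is of order $2K>\cJ-s$.
The multiplier theorem \cite[Theorem 8.1]{GKKP2} asks for more than $\cJ+d/2$ derivatives.
H.-Q.~Bui, T.~A.~Bui and Duong \cite{BBD} developed the spaces under I and II alone,
and obtained atomic decompositions with $2K>d+\max\{s,\cJ-s\}$.
The closest multiplier theorem is that of Bui and Duong \cite{BD}, who treat $\FF$, $q<\infty$, with smoothness $\alpha>\cJ-d/2$.
It extends the $L^p$ theorem of Duong, Ouhabaz and Sikora \cite{DOS}.
Interpolation with $L^2$ lowers such conditions; on $L^p$ it gives $\alpha>d|1/p-1/2|$, see \cite{KU}.
None of these theorems reaches $\alpha=\sigma$, although this endpoint is known for particular multipliers, such as the Schr\"odinger group \cite{CDLY}.
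Under additional Plancherel estimates, \cite{BD,DOS} also allow smoothness measured in $L^u$, $u<\infty$; we make no such assumption.

More is known for Fourier multipliers on $\R^d$. Park \cite{Park2} obtained the open range $\alpha>\sigma$.
For $\tau<1$ endpoint theorems, under weaker Herz space conditions on the kernel, are due to Baernstein and Sawyer \cite{BS} and Park \cite{Park1}.
On $L^p$, $1<p<2$, a theorem of Seeger \cite{Seeger} covers $\alpha=\sigma$ with $\beta=1$.
Lee, Rogers and Seeger \cite{LRS} reached $\beta=p$, even with $L^2$-based smoothness, for radial multipliers and $p<2(d+1)/(d+3)$.

We prove the following for all $s\in\R$ and $0<p,q\le\infty$, with $p<\infty$ in the case of $\FF$.

\smallskip
(A) {\em Molecular synthesis and analysis both hold for molecules with decay $\omega$ as soon as
$\int_1^\infty\omega(t)^rt^{d-1}dt<\infty$, with smoothness $2N>s$ and cancellation $2K>\cJ-d-s$}
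(Theorems~\ref{thm:synthesis} and \ref{thm:analysis}).
{\em On $\R^d$ the integral condition is necessary} (Theorem~\ref{thm:sharp-mol}).

\smallskip
(B) {\em If $\tau<2$, the norm of $m(\sL)$ on $\FF$ or $\BB$ is at most $c\|m\|_{\sigma,\tau}$} (Theorem~\ref{thm:mult}).
{\em On $\R^d$ a bound by $c\|m\|_{\alpha,\beta}$ holds if and only if $\alpha>\sigma$, or $\alpha=\sigma$ and $\beta\le\tau$} (Theorem~\ref{thm:sharp-mult}).

\smallskip
When $\tau=2$, boundedness of $m$ is enough by the spectral theorem.
For $1<\tau<2$, the fact that $\beta=\tau$ is allowed in the whole range seems to be new even on $L^p(\R^d)$.
We do not treat the nonclassical spaces of \cite{GKKP1,GKKP2}.

Both results come from one theorem on sequence spaces, in which the decay of a matrix is measured by the $\ell^2$ operator norms of its blocks rather than entry by entry.
Its main new ingredient is a Hardy type inequality for quadratic means (Lemma~\ref{lem:hardy}).
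To combine different scales we use atoms when $p<q$ and a sharp function when $q<p$, a scheme taken from \cite{FJ,Seeger,Park1}.
The principle that boundedness on $L^p(\ell^q)$ forces boundedness on $L^q$, used in the counterexamples, is due to Christ and Seeger \cite{ChS}.

Sections~\ref{sec:background} and \ref{sec:spaces} contain background material.
Block almost diagonal operators are introduced in Section~\ref{sec:ad}.
They are applied to molecules in Section~\ref{sec:molecules} and to multipliers in Section~\ref{sec:mult}.
Sharpness is the subject of Section~\ref{sec:sharp}.
The two longer proofs from Section~\ref{sec:ad} are given in the appendix, Section~\ref{sec:appendix}.

\smallskip\noindent
{\em Notation}: We write $|E|:=\mu(E)$, $\|\cdot\|_p:=\|\cdot\|_{L^p}$, $a_+:=\max\{a,0\}$, and
$\av{F}{u,E}:=(|E|^{-1}\int_E|F|^ud\mu)^{1/u}$.
The indicator of $E$ is $\ONE_E$. Positive constants $c$ may change from line to line, and $a\sim b$ means $c^{-1}b\le a\le cb$.

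\section{Background}\label{sec:background}

\subsection{Functional calculus}
We need two known consequences of I and II.
If $\psi\in\cS(\R)$ is even, then for every $\gamma>0$ the kernel of $\psi(\delta\sL)$ obeys (see \cite[\S2.2]{BBD})
\begin{equation}\label{kernel}
|\psi(\delta\sL)(x,y)|\le c_{\gamma}|B(x,\delta)|^{-1}\big(1+\rho(x,y)/\delta\big)^{-\gamma},\qquad \delta>0.
\end{equation}
Next, there is $\tilde c>0$ such that $\langle\cos(t\sL)f_1,f_2\rangle=0$ whenever the supports of $f_1,f_2\in L^2$ are more than $\tilde c|t|$ apart \cite{CoS}.
By Fourier inversion, if $g$ is even and $\hat g\in L^1$ is supported in $[-R,R]$, then
\begin{equation}\label{speed}
\langle g(\delta\sL)f_1,f_2\rangle=0\quad\text{if}\quad \rho(\operatorname{supp}f_1,\operatorname{supp}f_2)>\tilde c\,\delta R .
\end{equation}
Also, $L$ is injective, since \eqref{gauss} and $\mu(M)=\infty$ give $e^{-tL}f\to0$ pointwise as $t\to\infty$ for $f\in L^2$.

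\subsection{Dyadic cubes}
By \cite{Christ} there are partitions $\cD_j$, $j\in\bZ$, of $M$ (up to a null set), each refining the previous one, with
$B(x_Q,c_12^{-j})\subset Q\subset B(x_Q,c_22^{-j})$ for $Q\in\cD_j$.
The ratio $2$ is achieved by repeating generations.
Cubes of different generations count as different elements of $\cD:=\bigcup_j\cD_j$.

Call $Q,Q'\in\cD_j$ {\em neighbors}, $Q\approx Q'$, if $\rho(Q,Q')\le(1+2\tilde c)2^{-j}$, and let $Q^*$ be the union of the neighbors of $Q$.
A cube has boundedly many neighbors, all of comparable measure, and $P^*\subset Q^*$ if $P$ is a descendant of $Q$.
By \eqref{doubling},
\begin{equation}\label{volume}
|Q^*|\le c2^{nd}|P|\quad\text{if } P\in\cD_j,\ Q\in\cD_{j-n},\ n\ge0,\ P\subset Q^*.
\end{equation}
We call $F$ {\em $\cD_j$-measurable} if it is constant on each cube of $\cD_j$.
For such $F$, for $Q\in\cD_{j-n}$, and for $E=Q$ or $Q^*$,
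\begin{equation}\label{reverse}
\av{F}{u,E}\le c2^{nd(1/t-1/u)}\av{F}{t,E},\qquad 0<t\le u\le\infty .
\end{equation}
Indeed, the case $u=\infty$ follows from \eqref{volume}, and the other cases follow by H\"older's inequality.

Let $\bE_j$ be the conditional expectation onto the $\cD_j$-measurable functions, and set
$$
S_jF:=(\bE_j|F|^2)^{1/2},\qquad
\cA_jF:=\sum_{Q\in\cD_j}\av{F}{1,Q^*}\ONE_Q,\qquad
\cK_jF:=\sum_{l\ge0}2^{-l\gamma}\cA_{j-l}F .
$$
Here $\gamma$ is a constant which may be taken as large as needed. All three functions are $\cD_j$-measurable.
For $F,G\ge0$ we have $\int G\cA_jF\sim\int F\cA_jG$, and the same holds for $\cK_j$.
The operators $\cA_j$ are uniformly bounded on $L^u$, $1\le u\le\infty$.
From \eqref{kernel} and \eqref{volume},
\begin{equation}\label{psi-K}
|\psi(2^{-j}\sL)F|\le c\,\cK_jF\qquad\text{for even }\psi\in\cS(\R).
\end{equation}

\subsection{Maximal inequality}
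Throughout, $Y$ denotes either $L^p(\ell^q)$ with $p<\infty$, or $\ell^q(L^p)$.
Let $\cM_tF(x):=\sup_{B\ni x}\av{F}{t,B}$.
If $t<\min\{p,q\}$ in the first case, or $t<p$ in the second, the Fefferman-Stein inequality \cite{GLY} gives
\begin{equation}\label{FS}
\Big\|\Big\{\sum_k2^{-\eps|j-k|}\cM_tF_k\Big\}_j\Big\|_Y\le c\|\{F_k\}\|_Y,\qquad\eps>0.
\end{equation}

\begin{lemma}\label{lem:max}
If $0<t\le1$, $\gamma>d/t$, and $F$ is $\cD_j$-measurable, then for $k\in\bZ$
$$
\cA_kF\le\cK_kF\le c2^{(j-k)_+d(1/t-1)}\cM_tF .
$$
\end{lemma}

\begin{proof}
For $k\le j$ the bound for $\cA_kF$ follows from \eqref{reverse}.
For $k>j$ and $x\in P\in\cD_j$ we have $\cA_kF(x)\le\av{F}{\infty,P^*}\le c\av{F}{t,P^*}\le c\cM_tF(x)$.
Since $(j-k+l)_+\le(j-k)_++l$, summing over $l$ gives the bound for $\cK_kF$.
\end{proof}

\section{Homogeneous Besov and Triebel-Lizorkin spaces}\label{sec:spaces}

The definitions and facts preceding Lemma~\ref{lem:sum} are from \cite{GKKP1} and \cite[\S\S2--3]{BBD}.
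Fix $x_0\in M$. The space $\cS_\infty$ consists of all $\phi\in\bigcap_{\nu\in\bZ}D(L^\nu)$ for which
$$
\cP_l(\phi):=\sup_{x\in M}\,(1+\rho(x,x_0))^l\max_{|\nu|\le l}|L^\nu\phi(x)|<\infty,\qquad l\ge0,
$$
and $\cS_\infty'$ is its dual. For even $\psi\in C_c^\infty(\R\setminus\{0\})$ put $\psi_j:=\psi(2^{-j}\cdot)$.
The kernel of $\psi_j(\sL)$ lies in $\cS_\infty$ in each variable, and for $f\in\cS'_\infty$ the function $\psi_j(\sL)f$ has polynomial growth.

Fix an even $\varphi\ge0$ in $C^\infty(\R)$, supported in $\{1/2\le|\lambda|\le2\}$ and equal to $1$ on $[3/4,5/4]$, with $\sum_j\varphi_j=1$ on $(0,\infty)$.
Fix also a real even $\eta\in C^\infty(\R)$, supported in $\{1/4\le|\lambda|\le4\}$ and equal to $1$ on $\operatorname{supp}\varphi$.
Every $f\in\cS'_\infty$ satisfies $f=\sum_j\varphi_j(\sL)f$ in $\cS'_\infty$.

\begin{definition}
The space $\XX$ consists of all $f\in\cS_\infty'$, and the space $\xx$ of all sequences $h=\{h_P\}_{P\in\cD}$, for which, respectively,
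$$
\|f\|_{\XX}:=\big\|\{2^{js}\varphi_j(\sL)f\}\big\|_Y,\qquad
\|h\|_{\xx}:=\Big\|\Big\{2^{js}\sum_{P\in\cD_j}|h_P||P|^{-1/2}\ONE_P\Big\}\Big\|_Y
$$
is finite. We have $\XX=\FF$ if $Y=L^p(\ell^q)$, and $\XX=\BB$ if $Y=\ell^q(L^p)$.
\end{definition}

The characterization of these spaces by Peetre maximal functions \cite[\S3]{BBD} implies
\begin{equation}\label{peetre}
\|\{2^{js}f_j^*\}\|_Y\le c\|f\|_{\XX},\qquad f_j^*:=\sum_{P\in\cD_j}\Big(\sup_P|\varphi_j(\sL)f|\Big)\ONE_P .
\end{equation}
The next lemma takes care of all questions of convergence.

\begin{lemma}\label{lem:sum}
Let $\{g_i\}\subset\cS'_\infty$ be countable. Suppose $2^{ks}\sum_i|\varphi_k(\sL)g_i|\le Z_k$ for $k\in\bZ$,
where $Z_k$ is $\cD_{k+2}$-measurable and $Z=\{Z_k\}\in Y$.
Then $\sum_ig_i$ converges unconditionally in $\cS'_\infty$ and $\|\sum_ig_i\|_{\XX}\le\|Z\|_Y$.
\end{lemma}

\begin{proof}
For $x\in P\in\cD_{k+2}$, \eqref{doubling} gives
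\begin{equation}\label{growth}
Z_k(x)\le|P|^{-1/p}\|Z\|_Y\le c\big[2^{|k|}(1+\rho(x,x_0))\big]^{d/p}\|Z\|_Y .
\end{equation}
Let $\phi\in\cS_\infty$. Write $\eta_k(\sL)\phi=2^{-2k\nu}(\lambda^{-2\nu}\eta)_k(\sL)L^\nu\phi$, with $|\nu|$ large and $\nu$ of the sign of $k$.
By \eqref{kernel}, for each $\gamma$ there is $l$ such that
$|\eta_k(\sL)\phi(x)|\le c[2^{|k|}(1+\rho(x,x_0))]^{-\gamma}\cP_l(\phi)$.
Since $\langle g_i,\phi\rangle=\sum_k\langle\varphi_k(\sL)g_i,\eta_k(\sL)\phi\rangle$, we obtain
$\sum_i|\langle g_i,\phi\rangle|\le c\|Z\|_Y\cP_l(\phi)$.
This proves convergence. Taking for $\phi$ the kernel of $\varphi_k(\sL)$ shows that $2^{ks}|\varphi_k(\sL)\sum_ig_i|\le Z_k$.
\end{proof}

\section{Block almost diagonal operators}\label{sec:ad}

A sequence $f=\{f_j\}_{j\in\bZ}$ is {\em adapted} if each $f_j$ is non-negative and $\cD_j$-measurable.
We denote by $f_P$ the value of $f_j$ on $P\in\cD_j$.

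\subsection{Boundedness}
In this subsection and in the appendix, $\tau\in(0,2)$ is a free parameter and $\sigma=d(1/\tau-1/2)>0$.

\begin{definition}\label{def:ad}
Let $a_{j,n}\ge0$ satisfy $\sum_{n\ge0}a_{j,n}^\tau\le1$ for each $j\in\bZ$.
For $j\in\bZ$, $n\ge0$ and $Q\in\cD_{j-n}$, let $e_{j,Q}\ge0$ be $\cD_j$-measurable, vanish off $Q$, and obey
$\av{e_{j,Q}}{2,Q}\le a_{j,n}2^{-n\sigma}$. Set
$$
V_{j,n}F:=\sum_{Q\in\cD_{j-n}}\av{F}{2,Q^*}\,e_{j,Q},\qquad (Vf)_j:=\sum_{n\ge0}V_{j,n}f_j .
$$
We call $V$ {\em block almost diagonal of type $\tau$}. It is {\em flat} if each $e_{j,Q}$ is constant on $Q$.
An exponent $u\in(0,\infty]$ is {\em admissible} for $V$ if $u^\flat\ge\tau$, or if $V$ is flat and $u\ge\tau$.
\end{definition}

The operators $V_{j,n}$ are monotone and sublinear. The admissible exponents form an interval containing $2$.

\begin{theorem}\label{thm:ad}
Let $V$ be block almost diagonal of type $\tau$.
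Assume that $p$ is admissible and, if $Y=L^p(\ell^q)$, that $q$ is admissible too.
Then $\|Vf\|_Y\le c\|f\|_Y$ for all adapted $f$, where $c$ does not depend on $V$.
\end{theorem}

Two lemmas enter the proof. The triangle inequality proves the first one with $\|b\|_{\ell^1}$ on the right; the point is that $\|b\|_{\ell^p}$ suffices.

\begin{lemma}\label{lem:hardy}
Let $1\le p<2$. If $F$ is $\cD_j$-measurable and $b_n\ge0$, then
$$
\Big\|\sum_{n\ge0}b_n2^{-nd(1/p-1/2)}S_{j-n}F\Big\|_p\le c\|b\|_{\ell^p}\|F\|_p .
$$
\end{lemma}

Lemma~\ref{lem:hardy} and Theorem~\ref{thm:ad} are proved in the appendix.
The second lemma is the stopping time decomposition of \cite[\S7]{FJ}.

\begin{lemma}\label{lem:atoms}
Let $0<p<\infty$, $0<q\le\infty$, and let $f$ be adapted with finitely many $f_P\ne0$.
There are families $\cW_k\subset\cD$, $k\in\bZ$, each consisting of disjoint cubes, and a splitting $f=\sum_k\sum_{R\in\cW_k}f^{k,R}$ with the following properties.
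Each nonzero coefficient $f_P$ is assigned to exactly one $f^{k,R}$, where $R$ is $P$ or an ancestor of $P$. Moreover, with $\mu_k:=\sum_{R\in\cW_k}|R|$,
$$
f_j^{k,R}\le2^{k+1}\ONE_R,\qquad
\|f^{k,R}\|_{L^q(\ell^q)}\le c2^k|R|^{1/q},\qquad
\sum_k2^{kp}\mu_k\le c\|f\|_{L^p(\ell^q)}^p .
$$
\end{lemma}

\begin{proof}
Let $G:=\|\{f_j\}\|_{\ell^q}$ and $\Omega_k:=\{G>2^k\}$.
Let $\cW_k$ consist of the cubes $R$ with $|R\cap\Omega_k|>|R|/2$ that have no ancestor with this property.
As $\mu(M)=\infty$, every cube with the property belongs to $\cW_k$ or has an ancestor there.
We have $\mu_k\le2|\Omega_k|$, which gives the third inequality.
If $f_P\ne0$, take the largest $k$ with $|P\cap\Omega_k|>|P|/2$, and assign $f_P$ to the corresponding $R\in\cW_k$.
Then $|P\setminus\Omega_{k+1}|\ge|P|/2$, so $f_P\le2^{k+1}$.
For $q<\infty$, the sum of $f_P^q|P|$ over the cubes assigned to $(k,R)$ is at most $2\int_{R\setminus\Omega_{k+1}}G^q\le c2^{kq}|R|$.
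\end{proof}

\subsection{Matrices with critical pointwise decay}

\begin{definition}
An {\em envelope} is a function $\omega:[0,\infty)\to(0,\infty)$ such that $(1+t)^d\omega(t)$ is nonincreasing and $\omega(t)\le c\,\omega(2t)$.
With $r$ from \eqref{indices}, it is {\em integrable} if
\begin{equation}\label{dini}
\int_1^\infty\omega(t)^r\,t^{d-1}\,dt<\infty .
\end{equation}
\end{definition}

For instance, $(1+t)^{-\cJ}\log^{-a}(e+t)$ is an integrable envelope exactly when $a>1/r$.
Given $\omega$, put
$$
a_n:=2^{nd}\omega(2^n-1),\qquad W_jF:=\sum_{n\ge0}a_n\cA_{j-n}F,\qquad Wf:=\{W_jf_j\}.
$$
The sequence $a_n$ is nonincreasing, and \eqref{dini} is equivalent to $\sum_n2^{nd(1-r)}a_n^r<\infty$.

\begin{proposition}\label{prop:W}
If $\omega$ is an integrable envelope, then $\|Wf\|_Y\le c\|f\|_Y$ for all adapted $f$.
\end{proposition}

\begin{proof}
Let $r<1$. We have $(W_jf_j)^{1/2}\le\sum_n\sum_{Q\in\cD_{j-n}}\av{f_j^{1/2}}{2,Q^*}a_n^{1/2}\ONE_Q$.
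By \eqref{dini}, the right side is a constant multiple of a flat operator of type $2r$, applied to $\{f_j^{1/2}\}$.
Theorem~\ref{thm:ad} with the exponents $2p,2q$ gives the claim.

Let $r=1$, so that $\sum a_n<\infty$. For $Y=\ell^q(L^p)$ the claim follows from the boundedness of $\cA_j$ on $L^p$.
Let $Y=L^p(\ell^q)$. If $p,q>1$, use $W_jF\le c\cM_1F$ and \eqref{FS}.
If $q=1$, use duality and $\sum_j\int GW_jf_j\le c\int\cM_1G\sum_jf_j$.

There remains the case $p=1<q$. By monotone convergence and Lemma~\ref{lem:atoms}, it is enough to show that
$\|Wg\|_{L^1(\ell^q)}\le c2^k|R|$ for $g=f^{k,R}$. Let $R\in\cD_i$, so that $g_j=0$ for $j<i$.
The terms with $n\le j-i$ are supported in $R^*$ and their sum has $L^q(\ell^q)$ norm at most $c2^k|R|^{1/q}$.
H\"older's inequality disposes of them. Since $a_n$ is nonincreasing, the other terms add up to
$\sum_{l\ge1}a_{j-i+l}\cA_{i-l}g_j\le\sum_{l\ge1}a_l\cA_{i-l}g_j$.
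By Minkowski's inequality, the $L^1(\ell^q)$ norm of this sequence is at most $c\|g\|_{L^1(\ell^q)}\le c2^k|R|$.
\end{proof}

\section{Smooth molecular decomposition}\label{sec:molecules}

For an envelope $\omega$ and $P\in\cD_j$ set $\omega_P(x):=|P|^{-1/2}\omega(2^j\rho(x,x_P))$.

\begin{definition}
Let $K,N\ge0$ be integers. A function $\fm_P$ is a {\em $(K,N,\omega)$-molecule} centered at $P\in\cD_j$ if $\fm_P=L^Kb_P$, where $b_P\in D(L^{K+N})$ and
$$
|b_P|\le2^{-2Kj}\omega_P,\qquad |L^N\fm_P|\le2^{2Nj}\omega_P .
$$
\end{definition}

In the three theorems below, $\omega$ is an integrable envelope and
\begin{equation}\label{KN}
2N>s,\qquad 2K>\cJ-d-s .
\end{equation}
For $L=-\Delta$ on $\R^d$ the second inequality gives vanishing moments up to order $\lfloor\cJ-d-s\rfloor$, as in \cite{FJ}.
Apart from being indexed by nets instead of cubes, the molecules of \cite[\S7.1]{GKKP2} are a special case.

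\begin{lemma}\label{lem:mol}
Let $P\in\cD_j$, let $\fm_P$ be a $(K,N,\omega)$-molecule, and let $\psi=\varphi$ or $\eta$. Then
\begin{equation}\label{mol-1}
|\psi_k(\sL)\fm_P|\le c2^{-2N(k-j)_+-2K(j-k)_+}\cK_k\omega_P .
\end{equation}
Moreover, for any sequence $h$ and any $F\ge0$,
\begin{equation}\label{mol-2}
\sum_{P\in\cD_j}|h_P|\omega_P\le cW_j\Big(\sum_{P\in\cD_j}|h_P||P|^{-1/2}\ONE_P\Big),\qquad
|P|^{-1/2}\!\int F\omega_P\le cW_jF\ \text{ on } P.
\end{equation}
\end{lemma}

\begin{proof}
The function $\psi_k(\sL)\fm_P$ equals both $2^{-2Nk}(\lambda^{-2N}\psi)_k(\sL)L^N\fm_P$ and $2^{2Kk}(\lambda^{2K}\psi)_k(\sL)b_P$.
Thus \eqref{mol-1} follows from \eqref{psi-K}.

Let $x\in P_1\in\cD_j$, $y\in P_2\in\cD_j$, and let $Q_n\in\cD_{j-n}$ contain $x$.
The kernel of $W_j$ is $W_j(x,y)=\sum_na_n|Q_n^*|^{-1}\ONE_{Q_n^*}(y)$.
Take the least $n$ with $P_2\subset Q_n^*$. Then $n=0$ or $\rho(P_1,P_2)>2^{n-1-j}$. Hence, by \eqref{volume},
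$$
\omega(2^j\rho(P_1,P_2))\le c2^{-nd}a_n\le c\min\{|P_1|,|P_2|\}\,W_j(x,y).
$$
Both inequalities in \eqref{mol-2} follow on integrating in $y$.
\end{proof}

Fix $t<r$ so close to $r$ that $2K+s>d(1/t-1)$. By \eqref{KN} there is $\eps>0$ with
\begin{equation}\label{theta}
\vartheta_l\,2^{(-l)_+d(1/t-1)}\le2^{-\eps|l|},\qquad\text{where}\quad \vartheta_l:=2^{ls-2Nl_+-2K(-l)_+},\quad l\in\bZ .
\end{equation}

\begin{theorem}[Synthesis]\label{thm:synthesis}
If $\fm_P$, $P\in\cD$, are $(K,N,\omega)$-molecules and $h\in\xx$, then $\sum_Ph_P\fm_P$ converges unconditionally in $\cS_\infty'$ and
\begin{equation}\label{synthesis}
\Big\|\sum_{P\in\cD}h_P\fm_P\Big\|_{\XX}\le c\|h\|_{\xx}.
\end{equation}
\end{theorem}

\begin{proof}
Put $U_j:=W_j(2^{js}\sum_{P\in\cD_j}|h_P||P|^{-1/2}\ONE_P)$.
The sequence $U$ is adapted, and $\|U\|_Y\le c\|h\|_{\xx}$ by Proposition~\ref{prop:W}. Lemma~\ref{lem:mol} gives
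$$
2^{ks}\sum_{P\in\cD}|h_P||\varphi_k(\sL)\fm_P|\le c\sum_j\vartheta_{k-j}\cK_kU_j=:Z_k .
$$
By Lemma~\ref{lem:max} and \eqref{theta}, $Z_k\le c\sum_j2^{-\eps|k-j|}\cM_tU_j$.
Now apply \eqref{FS} and Lemma~\ref{lem:sum}.
\end{proof}

\begin{theorem}[Analysis]\label{thm:analysis}
If $\tilde\fm_P$, $P\in\cD$, are $(N,K,\omega)$-molecules and $f\in\XX$, then the series
$\langle f,\tilde\fm_P\rangle:=\sum_k\int\varphi_k(\sL)f\ \overline{\eta_k(\sL)\tilde\fm_P}\,d\mu$
converge absolutely and
\begin{equation}\label{analysis}
\|\{\langle f,\tilde\fm_P\rangle\}\|_{\xx}\le c\|f\|_{\XX}.
\end{equation}
\end{theorem}

\begin{proof}
Put $H_k:=2^{ks}\cK_kf_k^*$. The sequence $H$ is adapted, and $\|H\|_Y\le c\|f\|_{\XX}$ by Lemma~\ref{lem:max}, \eqref{FS} and \eqref{peetre}.
We use \eqref{mol-1} with $K$ and $N$ interchanged, the symmetry of $\cK_k$, and \eqref{mol-2}. On $P\in\cD_j$ they give
$$
2^{js}|P|^{-1/2}\sum_k\int f_k^*\,|\eta_k(\sL)\tilde\fm_P|
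\le c\sum_k\vartheta_{j-k}W_jH_k\le cW_jG_j,\quad G_j:=\sum_k\vartheta_{j-k}\cA_jH_k .
$$
In the last step we used $W_jH_k=W_j\bE_jH_k$ and $\bE_jH_k\le c\cA_jH_k$.
The sequence $G$ is adapted, and $G_j\le c\sum_k2^{-\eps|j-k|}\cM_tH_k$ by Lemma~\ref{lem:max} and \eqref{theta}.
Proposition~\ref{prop:W} and \eqref{FS} complete the proof.
\end{proof}

\begin{theorem}[Decomposition]\label{thm:decomp}
The quasi-norm $\|f\|_{\XX}$ is equivalent to the infimum of $\|h\|_{\xx}$ over all representations $f=\sum_Ph_P\fm_P$ by $(K,N,\omega)$-molecules.
\end{theorem}

\begin{proof}
One inequality is Theorem~\ref{thm:synthesis}. For the other, let $P\in\cD_j$ and put
$$
h_P:=C|P|^{1/2}\sup_P|\varphi_j(\sL)f|,\qquad \fm_P:=h_P^{-1}\eta_j(\sL)\big[\ONE_P\varphi_j(\sL)f\big],
$$
with $\fm_P:=0$ if $h_P=0$. An envelope is bounded below by a multiple of a negative power of $1+t$.
So \eqref{kernel}, applied to $\lambda^{-2K}\eta$ and $\lambda^{2N}\eta$, shows that the $\fm_P$ are molecules if $C$ is large.
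By \eqref{peetre}, $\|h\|_{\xx}\le c\|f\|_{\XX}$. Finally, $\sum_{P\in\cD_j}h_P\fm_P=\varphi_j(\sL)f$.
\end{proof}

\section{Spectral multipliers}\label{sec:mult}

For $g$ on $\R$ let $\widehat{\Delta_ng}:=\varphi_n\hat g$, $n\ge1$, and $\widehat{\Delta_0g}:=(1-\sum_{n\ge1}\varphi_n)\hat g$.
The Besov quasi-norm in \eqref{m-norm} is $\|g\|_{B^\alpha_{\infty,\beta}}:=\|\{2^{n\alpha}\|\Delta_ng\|_\infty\}\|_{\ell^\beta}$.
Given $m$, put
$$
m^j:=\eta\,m(2^j|\cdot|),\qquad T_{j,n}:=(\Delta_nm^j)(2^{-j}\sL).
$$
The function $\Delta_nm^j$ is even and has spectrum in $[-2^{n+1},2^{n+1}]$.
By \eqref{speed}, $\ONE_QT_{j,n}F=\ONE_QT_{j,n}(\ONE_{Q^*}F)$ for $Q\in\cD_{j-n}$.
Hence $T_{j,n}$ extends to $L^2_{\rm loc}$, and by the spectral theorem
\begin{equation}\label{block}
\av{T_{j,n}F}{2,Q}\le c\|\Delta_nm^j\|_\infty\av{F}{2,Q^*},\qquad Q\in\cD_{j-n}.
\end{equation}

\begin{theorem}\label{thm:mult}
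Let $s\in\R$, let $\tau,\sigma$ be as in \eqref{indices}, and assume $\tau<2$. If $\|m\|_{\sigma,\tau}<\infty$, then
$$
\|m(\sL)f\|_{\XX}\le c\|m\|_{\sigma,\tau}\|f\|_{\XX},\qquad f\in\XX .
$$
Here
\begin{equation}\label{def-m}
m(\sL)f:=\sum_{j\in\bZ}\eta_j(\sL)u_j,\qquad u_j:=\sum_{n\ge0}T_{j,n}\varphi_j(\sL)f .
\end{equation}
The series for $u_j$ converges in $L^2_{\rm loc}$, and the series in $j$ converges in $\cS_\infty'$.
For $f\in L^2\cap\XX$, \eqref{def-m} agrees with the spectral definition.
\end{theorem}

\begin{proof}
We may assume that $\|m\|_{\sigma,\tau}=1/c$, with $c$ from \eqref{block}. For $Q\in\cD_{j-n}$ define
$$
e_{j,Q}:=\av{f_j^*}{2,Q^*}^{-1}\,\ONE_Q\,S_j\big(T_{j,n}\varphi_j(\sL)f\big),
$$
with $e_{j,Q}:=0$ if $\av{f_j^*}{2,Q^*}=0$.
By \eqref{block}, these functions define a block almost diagonal operator $V$ of type $\tau$, with $a_{j,n}=c2^{n\sigma}\|\Delta_nm^j\|_\infty$.
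By construction,
$$
U_j:=2^{js}\sum_{n\ge0}S_j\big(T_{j,n}\varphi_j(\sL)f\big)=\big(V\{2^{ks}f_k^*\}\big)_j .
$$
The exponents are admissible by \eqref{indices}. So Theorem~\ref{thm:ad} and \eqref{peetre} yield $\|U\|_Y\le c\|f\|_{\XX}$.

In particular, the series for $u_j$ converges in $L^2(P)$ for each $P\in\cD_j$, and $2^{js}S_ju_j\le U_j$.
As in \eqref{growth}, $U_j$ has polynomial growth, so $\eta_j(\sL)u_j$ is given by an absolutely convergent integral and belongs to $\cS_\infty'$.
We have $\varphi_k\eta_j=0$ for $|j-k|>2$. Therefore \eqref{psi-K} and Lemma~\ref{lem:max} give
$$
2^{ks}\sum_j|\varphi_k(\sL)\eta_j(\sL)u_j|\le c\sum_{|j-k|\le2}\cK_jU_j\le c\sum_{|j-k|\le2}\cM_tU_j
$$
for any fixed $t<r$. The middle term is $\cD_{k+2}$-measurable, so Lemma~\ref{lem:sum} and \eqref{FS} prove the convergence and the estimate.

Finally, $\sum_n\Delta_nm^j=m^j$ uniformly. Hence for $f\in L^2$ we have $\eta_j(\sL)u_j=(m\varphi_j)(\sL)f$.
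These terms add up to $m(\sL)f$ in $L^2$, because $L$ is injective.
\end{proof}

\begin{remark}
(a) By \cite[\S5]{BBD}, $\dot F^0_{p2}$ is $L^p$ for $1<p<\infty$ and the Hardy space $H^p_L$ for $p\le1$.
Thus $m(\sL)$ is bounded on $L^p$ and $L^{p'}$ if $1<p<2$, and on $H^p_L$ if $p\le1$, whenever $\|m\|_{d(1/p-1/2),\,p}<\infty$.

(b) The Mihlin condition $\sup_{\lambda>0}|\lambda^\nu m^{(\nu)}(\lambda)|<\infty$, $0\le\nu\le\ell$, suffices as soon as $\ell>\sigma$.
Note that $\sigma\le\cJ-d/2$, while \cite[Theorem 8.1]{GKKP2} requires $\ell>\cJ+d/2$.

(c) The multiplier $(1+\lambda^2)^{-\sigma}e^{i\lambda^2}$ has $\|m\|_{\sigma,\tau}<\infty$, so in the present setting the endpoint bound of \cite{CDLY} at a fixed time is a special case.

(d) The estimate used only \eqref{block}. It therefore holds as well for non-radial Fourier multipliers on $\R^d$,
with $B^\sigma_{\infty,\tau}(\R^d)$ in \eqref{m-norm}.
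\end{remark}

\section{Sharpness}\label{sec:sharp}

In this section $M=\R^d$, $L=-\Delta$, and $\cD$ consists of the usual dyadic cubes.
Put $\Gamma_a:=\{\xi:1-a\le|\xi|\le1+a\}$.
The following lemma is a variant of \cite[Theorem 1.1]{ChS}. We include a short proof based on the ergodic theorem.

\begin{lemma}\label{lem:transfer}
Let $\Theta\in\cS(\R^d)$ have spectrum in $\Gamma_{0.1}$, and put $T_I:=\sum_{i\in I}\hat\Theta(2^{-i}D)$.
Suppose $\|T_If\|_{\XX}\le C\|f\|_{\XX}$ for all finite $I\subset\bZ$ and all $f$ with $\hat f\in C_c^\infty(\R^d\setminus\{0\})$.
Let $u=p$ or, in the case of $\FF$, $u\in\{p,q\}$.
Then $\|\Theta\|_{u^\flat}\le cC$, and $\|\hat\Theta\|_\infty\le cC$ if $u\ge1$. The constant $c$ is independent of $\Theta$.
\end{lemma}

\begin{proof}
We claim that
\begin{equation}\label{single}
\|\Theta*f\|_u\le C\|f\|_u\quad\text{for all $f\in\cS(\R^d)$ with spectrum in }\Gamma_{0.2}.
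\end{equation}
For $u=p$ take $I=\{0\}$. Let $u=q$ and $\XX=\FF$.
Let $g$ be an $R\bZ^d$-periodic trigonometric polynomial with frequencies in $\Gamma_{0.2}$,
and write $\|g\|_{q,R}$ for its $L^q$ mean over a period.
Fix $0\ne\phi\in\cS(\R^d)$ with spectrum in the unit ball, and set
$$
I:=\{J+1,\dots,2J\},\qquad f_J(x):=\sum_{i\in I}2^{-is}\phi(x)g(2^ix).
$$
For large $J$ the $i$th term has spectrum in $2^i\Gamma_{1/4}$. There $\varphi_i(|\xi|)=1$ and the other $\varphi_k$ vanish.
So $2^{is}\varphi_i(\sL)f_J=\phi\,g(2^i\cdot)$ for $i\in I$.
The multiplier $\hat\Theta(2^{-i}D)$ maps $e^{\mathrm i2^i\xi\cdot x}\phi$ to $e^{\mathrm i2^i\xi\cdot x}\hat\Theta(\xi+2^{-i}D)\phi$. Hence for every $\gamma$
$$
2^{is}\varphi_i(\sL)T_If_J(x)=\phi(x)(\Theta*g)(2^ix)+O\big(2^{-i}(1+|x|)^{-\gamma}\big),\qquad i\in I,
$$
with a constant independent of $J$. The pieces with $i\notin I$ are zero.

The map $x\mapsto2x$ is ergodic on $\R^d/R\bZ^d$. By Birkhoff's theorem,
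$J^{-1/q}\|\{g(2^ix)\}_{i\in I}\|_{\ell^q}\to\|g\|_{q,R}$ for almost every $x$; the case $q=\infty$ follows from that of finite $q$.
The same holds for $\Theta*g$. Dominated convergence now gives
$$
J^{-1/q}\|f_J\|_{\FF}\to\|\phi\|_p\|g\|_{q,R},\qquad J^{-1/q}\|T_If_J\|_{\FF}\to\|\phi\|_p\|\Theta*g\|_{q,R}.
$$
Thus $\|\Theta*g\|_{q,R}\le C\|g\|_{q,R}$. Apply this to $g=\sum_{k\in\bZ^d}f(\cdot+Rk)$, multiply by $R^{d/q}$, and let $R\to\infty$. This proves \eqref{single}.

Choose $\Psi\in\cS(\R^d)$ with spectrum in $\Gamma_{0.2}$ and $\hat\Psi=1$ on $\Gamma_{0.1}$. Then $\Theta=\Theta*\Psi$, so $\|\Theta\|_u\le cC$.
If $u\ge1$, applying \eqref{single} to $\Psi*f$ shows that convolution with $\Theta$ has norm at most $cC$ on $L^u$.
The same is then true on $L^{u'}$ and on $L^2$, which gives the remaining bounds.
\end{proof}

\begin{theorem}\label{thm:sharp-mult}
Let $\tau<2$, $\alpha>0$ and $0<\beta\le\infty$. The estimate
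$$
\|m(\sqrt{-\Delta})f\|_{\XX}\le c\|m\|_{\alpha,\beta}\|f\|_{\XX}
$$
holds for all $m\in C_c^\infty(0,\infty)$ and $f\in\XX$ if and only if $\alpha>\sigma$, or $\alpha=\sigma$ and $\beta\le\tau$.
\end{theorem}

\begin{proof}
Under the stated conditions $\|m\|_{\sigma,\tau}\le c\|m\|_{\alpha,\beta}$, and Theorem~\ref{thm:mult} applies.
If $\alpha<\sigma$, then $\|m\|_{\alpha,\beta}\le c\|m\|_{\sigma,\infty}$.
So it remains to show that the estimate with $\alpha=\sigma$ forces $\beta\le\tau$.

Fix $0\ne\chi\in C_c^\infty(0.9,1.1)$ and put $g(\lambda):=\sum_{n=J+1}^{2J}4^{-n\sigma}\chi(\lambda)e^{\mathrm i4^n\lambda^2}$.
The derivative of order $\gamma$ of $\chi(\lambda)e^{\mathrm i4^n\lambda^2}$ is $O(4^{n\gamma})$. Taking $\gamma>\sigma$, we get
$$
2^{k\sigma}\|\Delta_kg\|_\infty\le c\sum_{n=J+1}^{2J}2^{(k-2n)\sigma}\min\{1,2^{(2n-k)\gamma}\}\le c\sum_{n=J+1}^{2J}2^{-\eps|k-2n|}.
$$
Hence $\|g\|_{B^\sigma_{\infty,\beta}}\le cJ^{1/\beta}$.
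For $m=\sum_{i\in I}g(2^{-i}\cdot)$, the function $\eta\,m(\delta|\cdot|)$ involves boundedly many dilates of $g$, by factors comparable to $1$.
So $\|m\|_{\sigma,\beta}\le cJ^{1/\beta}$ uniformly in $I$.
By Lemma~\ref{lem:transfer}, the function $\Theta$ with $\hat\Theta(\xi)=g(|\xi|)$ satisfies $\|\Theta\|_\tau\le cJ^{1/\beta}$.

On the other hand, let $\hat\Theta_n(\xi)=\chi(|\xi|)e^{\mathrm i4^n|\xi|^2}$ and $E_n:=\{4^n\le|x|\le3\cdot4^n\}$. The sets $E_n$ are disjoint.
The norm $\|\Theta_n\|_2$ does not depend on $n$, and $\|\Theta_n\|_\infty\le c4^{-nd/2}$ by the dispersive estimate for the Schr\"odinger group.
Integration by parts gives $|\Theta_n(x)|\le c_\gamma(4^n+|x|)^{-\gamma}$ off $E_n$.
Therefore, for large $J$ and $J<n\le2J$,
$$
\sup_{E_n}|\Theta|\le c4^{-n(\sigma+d/2)},\qquad \int_{E_n}|\Theta|^2\ge c4^{-2n\sigma}.
$$
It follows that $\int_{E_n}|\Theta|^\tau\ge c4^{-2n\sigma}4^{n(\sigma+d/2)(2-\tau)}=c$.
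So $\|\Theta\|_\tau\ge cJ^{1/\tau}$, and letting $J\to\infty$ gives $\beta\le\tau$.
\end{proof}

Separating real and imaginary parts shows that the theorem remains true if only real $m$ are allowed.

\begin{theorem}\label{thm:sharp-mol}
Let $\omega$ be an envelope and let $K,N\ge0$ be arbitrary integers.
Suppose that \eqref{synthesis} holds for all families of $(K,N,\omega)$-molecules, or that \eqref{analysis} holds for all families of $(N,K,\omega)$-molecules, with one constant $c$.
Then $\omega$ satisfies \eqref{dini}.
\end{theorem}

\begin{proof}
Fix $0\le\theta\in\cS(\R^d)$ with $\theta(0)>0$ and spectrum in $B(0,0.1)$. For $R>1$ set
$$
\Theta(x):=e^{\mathrm ix_1}\int_{|y|<R}\theta(x-y)\,\omega(|y|)\,dy .
$$
The spectrum of $\Theta$ lies in $\Gamma_{0.1}$.
Since $\omega$ is monotone and doubling, $\omega(|x-y|)\le c(1+|y|)^{\gamma}\omega(|x|)$ for some $\gamma$.
Hence $|\Theta(x)|\ge c\,\omega(|x|)$ for $|x|<R-1$, and $|\Theta*\psi(x)|\le c_\psi\,\omega(|x|)$ for all $x$ and each $\psi\in\cS(\R^d)$.
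The constants do not depend on $R$.

By \cite{FJ} there are $\psi,\tilde\psi\in\cS(\R^d)$ with spectra in $\{1/2\le|\xi|\le2\}$, whose normalized dilated translates satisfy
$f=\sum_P\langle f,\tilde\psi_P\rangle\psi_P$ and $\|f\|_{\XX}\sim\|\{\langle f,\tilde\psi_P\rangle\}\|_{\xx}$.
For $P\in\cD_j$ only the terms of $T_I$ with $|i-j|\le1$ act on $\psi_P$ and $\tilde\psi_P$.
So $T_I\psi_P$ and $T_I^*\tilde\psi_P$ are multiples of molecules of the required kinds, with a factor independent of $P$, $I$ and $R$.
Since $T_If=\sum_P\langle f,\tilde\psi_P\rangle T_I\psi_P$ and $\langle T_If,\tilde\psi_P\rangle=\langle f,T_I^*\tilde\psi_P\rangle$,
either hypothesis allows us to apply Lemma~\ref{lem:transfer} with $C$ independent of $R$.

If $r<1$, we get $\int_{|x|<R-1}\omega(|x|)^rdx\le c\|\Theta\|_r^r\le c$.
If $r=1$, we get $\int_{|x|<R}\omega(|x|)dx=c\,\hat\Theta(1,0,\dots,0)\le c$. Let $R\to\infty$.
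\end{proof}

\section{Appendix}\label{sec:appendix}

\subsection{Proof of Lemma~\ref{lem:hardy}}
We may assume that $F\in L^p$ and that $b$ has finite support. For $Q\in\cD_{j-n}$ put
$$
w_Q:=\sup\{2^{-ld}|R|:\ l\ge n,\ Q\subset R\in\cD_{j-l}\},\qquad y_Q:=w_Q^{1/p-1/2}\|F\|_{L^2(Q)} .
$$
By \eqref{volume}, $2^{-nd}|Q|\le w_Q\le c2^{-nd}|Q|$. Also $w_P\ge w_Q$ if $P$ is a descendant of $Q$. Set
$$
\lambda_n:=\sum_{Q\in\cD_{j-n}}y_Q|Q|^{-1/p}\ONE_Q,\qquad \Phi(b):=\Big\|\sum_{n\ge0}b_n\lambda_n\Big\|_p .
$$
Then $\lambda_n\sim2^{-nd(1/p-1/2)}S_{j-n}F$ and $\lambda_0\sim|F|$. We must show that $\Phi(b)\le c\|b\|_{\ell^p}\|\lambda_0\|_p$.

{\em Step 1: a telescoping sum.}
Let $\ell\ge1$ and $Q\in\cD_{j-n-\ell}$, and let $P$ run through the cubes of $\cD_{j-n}$ contained in $Q$.
Put $z_Q:=(\sum_Py_P^p)^{1/p}$. We have
\begin{equation}\label{yQ}
y_Q^2=\sum_P(w_Q/w_P)^{2/p-1}y_P^2=\sum_P\big[(w_Q/w_P)^{1/p}y_P\big]^{2-p}y_P^p\le z_Q^2 .
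\end{equation}
So $D_Q:=z_Q^p-y_Q^p\ge0$. The function $\delta_n:=\sum_{Q\in\cD_{j-n-\ell}}(D_Q/|Q|)^{1/p}\ONE_Q$ satisfies
$\|\delta_n\|_p^p=\|\lambda_n\|_p^p-\|\lambda_{n+\ell}\|_p^p$.
The case $\ell=1$ shows that $\|\lambda_n\|_p$ is nonincreasing. Consequently,
\begin{equation}\label{telescope}
\|\lambda_n\|_p\le\|\lambda_0\|_p,\qquad \sum_{n\ge0}\|\delta_n\|_p^p\le\ell\|\lambda_0\|_p^p .
\end{equation}
This settles the case $p=1$. From now on $p>1$.

{\em Step 2: a dichotomy.} We claim that, for some $\ell$ and $C$ independent of $F$ and $j$,
\begin{equation}\label{dichotomy}
\bE_{j-n-\ell}\lambda_n\le\tfrac12\lambda_{n+\ell}+C\delta_n,\qquad n\ge0 .
\end{equation}
On $Q\in\cD_{j-n-\ell}$ the left side equals $|Q|^{-1/p}A_Q$, where $A_Q:=\sum_P(|P|/|Q|)^{1/p'}y_P$.
H\"older's inequality gives $A_Q\le z_Q$.
Choose $\kappa\in[1/2,1)$ so close to $1$ that $\kappa_1:=\kappa^{2/(2-p)}$ satisfies $(1-\kappa_1^p)^{1/p}\le1/8$.

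If $y_Q\le\kappa z_Q$, then $A_Q\le z_Q\le(1-\kappa^p)^{-1/p}D_Q^{1/p}$, and \eqref{dichotomy} holds on $Q$.

If $y_Q>\kappa z_Q$, then by \eqref{yQ} there is a cube $P_0$ with $(w_Q/w_{P_0})^{1/p}y_{P_0}\ge\kappa_1z_Q$.
Since $w_Q\le w_{P_0}$ and $y_{P_0}\le z_Q$, this implies both $y_{P_0}\ge\kappa_1z_Q$ and $w_{P_0}\le\kappa_1^{-p}w_Q$.
The second inequality gives $|P_0|/|Q|\le c\kappa_1^{-p}2^{-\ell d}$.
Treating $P_0$ separately and using H\"older's inequality for the other cubes, we obtain
$$
A_Q\le\big(c\kappa_1^{-p}2^{-\ell d}\big)^{1/p'}z_Q+(1-\kappa_1^p)^{1/p}z_Q\le z_Q/4\le y_Q/2
$$
once $\ell$ is fixed large enough. This proves \eqref{dichotomy}.

{\em Step 3: absorption.}
Let $n$ decrease through one residue class modulo $\ell$. Then the functions $\xi_n:=b_n(\lambda_n-\bE_{j-n-\ell}\lambda_n)$ are martingale differences.
For these, $\|\sum\xi_n\|_p^p\le2\sum\|\xi_n\|_p^p$ by the inequality of von Bahr and Esseen \cite{vBE}, valid for $1\le p\le2$.
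(Apply it on each cube of the coarsest generation involved.)
Adding the $\ell$ classes and using \eqref{telescope}, we get $\|\sum_n\xi_n\|_p\le c\|b\|_{\ell^p}\|\lambda_0\|_p$.
Next, by H\"older's inequality, \eqref{telescope}, and $p'>p$,
$$
\Big\|\sum_nb_n\delta_n\Big\|_p\le\|b\|_{\ell^{p'}}\Big(\sum_n\|\delta_n\|_p^p\Big)^{1/p}\le c\|b\|_{\ell^p}\|\lambda_0\|_p .
$$
Together with \eqref{dichotomy}, these bounds give
$$
\Phi(b)\le c\|b\|_{\ell^p}\|\lambda_0\|_p+\tfrac12\Phi(\tilde b),
$$
where $\tilde b$ is $b$ shifted $\ell$ places to the right.
On all shifts of $b$ the functional $\Phi$ is at most $\|b\|_{\ell^1}\|\lambda_0\|_p<\infty$.
Iterating, we arrive at $\Phi(b)\le2c\|b\|_{\ell^p}\|\lambda_0\|_p$. \qed

\subsection{Proof of Theorem~\ref{thm:ad}}
We begin with a single scale.

\begin{lemma}\label{lem:one}
If $u$ is admissible, $j\in\bZ$ and $\nu\ge0$, then
$$
\Big\|\sum_{n\ge\nu}S_{j-\nu}V_{j,n}F\Big\|_u\le c2^{-\nu\sigma}\|S_{j-\nu}F\|_u .
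$$
\end{lemma}

\begin{proof}
With $i=j-\nu$ we have $S_iV_{j,\nu+n}F=\sum_{Q\in\cD_{i-n}}\av{S_iF}{2,Q^*}S_ie_{j,Q}$.
The functions $2^{\nu\sigma}S_ie_{j,Q}$ satisfy the conditions of Definition~\ref{def:ad} at the level $i$, with the coefficients $a_{j,\nu+n}$, and flatness is preserved.
So we may assume that $\nu=0$ and that $F\ge0$ is $\cD_j$-measurable. Write $a_n:=a_{j,n}$.

If $u=2$, or if $V$ is flat and $u\ge2$, then $\|V_{j,n}F\|_u\le c2^{-n\sigma}\|F\|_u$, and we sum over $n$.
In the other cases $\tau\le u^\flat<2$. Hence $\sigma\ge d(1/u^\flat-1/2)$ and $\|a\|_{\ell^{u^\flat}}\le1$.

If $u\le1$, H\"older's inequality and \eqref{reverse} give
$$
\|V_{j,n}F\|_u^u\le\sum_{Q\in\cD_{j-n}}|Q|\big(a_n2^{-n\sigma}\av{F}{2,Q^*}\big)^u
\le ca_n^u\sum_{Q\in\cD_{j-n}}|Q|\av{F}{u,Q^*}^u\le ca_n^u\|F\|_u^u,
$$
and again we sum over $n$.

If $u>1$, it is enough to test against $\cD_j$-measurable functions $G\ge0$. By the Cauchy-Schwarz inequality,
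\begin{align*}
\int G\sum_nV_{j,n}F
&\le c\sum_na_n2^{-n\sigma}\sum_{\substack{Q,Q'\in\cD_{j-n}\\ Q\approx Q'}}|Q|\av{F}{2,Q'}\av{G}{2,Q}\\
&\le c\int\cM_2G\sum_na_n2^{-n\sigma}S_{j-n}F .
\end{align*}
For $u<2$ the operator $\cM_2$ is bounded on $L^{u'}$, and Lemma~\ref{lem:hardy} gives the bound $c\|F\|_u\|G\|_{u'}$.
For $u>2$, including $u=\infty$, interchange $F$ and $G$; the double sum is symmetric up to constants.
\end{proof}

Lemma~\ref{lem:one} with $\nu=0$ proves the theorem for $\ell^q(L^p)$. It also gives
\begin{equation}\label{diagonal}
\|Vf\|_{L^q(\ell^q)}\le c\|f\|_{L^q(\ell^q)}\qquad\text{for admissible }q .
\end{equation}
Now let $Y=L^p(\ell^q)$ with $p\ne q$. By monotone convergence we may assume that only finitely many $f_P$ are nonzero.

\smallskip
{\em Case 1: $p\le2$ and $p<q$.}
Apply Lemma~\ref{lem:atoms}. Put $f^{k,i}:=\sum_{R\in\cW_k\cap\cD_i}f^{k,R}$, and note that $f_j^{k,i}=0$ for $j<i$.
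By sublinearity, $(Vf)_j\le\sum_k\Sigma_j^k+\sum_{\nu\ge0}\Lambda_{j,\nu}$, where
$$
\Sigma^k_j:=\sum_{n\ge0}V_{j,n}\Big(\sum_{i\le j-n}f_j^{k,i}\Big),\qquad
\Lambda_{j,\nu}:=\sum_{n>\nu}V_{j,n}g_{j,\nu},\qquad g_{j,\nu}:=\sum_kf_j^{k,j-\nu}.
$$

The function $H_k:=\|\{\Sigma_j^k\}_j\|_{\ell^q}$ is supported in $\bigcup_{R\in\cW_k}R^*$, a set of measure at most $c\mu_k$.
By monotonicity, \eqref{diagonal} and Lemma~\ref{lem:atoms}, $\|H_k\|_q\le c2^k\mu_k^{1/q}$.
Put $u:=q$ if $q<\infty$ and $u:=3$ otherwise, and let $\theta:=\min\{1,q\}$.
Then $u>p$, $u\ge\theta$ and $\|H_k\|_u\le c2^k\mu_k^{1/u}$.
The $\ell^q$ quasi-norm of $\{\sum_k\Sigma_j^k\}_j$ is at most $H:=(\sum_kH_k^\theta)^{1/\theta}$.
Discarding the supports of $H_k$, $k\ge l$, and using Chebyshev's inequality for the rest, we find
$$
2^{lp}|\{H>2^l\}|\le c\sum_{k\ge l}2^{-(k-l)p}\,2^{kp}\mu_k
+c\Big(\sum_{k<l}2^{-(l-k)(1-p/u)\theta}(2^{kp}\mu_k)^{\theta/u}\Big)^{u/\theta}.
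$$
Summing over $l$ with the help of Young's inequality gives $\|H\|_p^p\le c\sum_k2^{kp}\mu_k\le c\|f\|_Y^p$.

We turn to $\Lambda_{j,\nu}$. At each point at most one term of the sum defining $g_{j,\nu}$ is nonzero, so
$$
g_{j,\nu}^p\le\sum_k2^{(k+1)p}\sum_{R\in\cW_k\cap\cD_{j-\nu}}\ONE_R .
$$
The right side is $\cD_{j-\nu}$-measurable, hence it also dominates $(S_{j-\nu}g_{j,\nu})^p$.
As $p\le2$, we have $\|\Lambda_{j,\nu}\|_p\le\|S_{j-\nu}\Lambda_{j,\nu}\|_p$. Using $p<q$ and Lemma~\ref{lem:one},
$$
\|\{\Lambda_{j,\nu}\}_j\|_Y^p\le\sum_j\|\Lambda_{j,\nu}\|_p^p
\le c2^{-\nu\sigma p}\sum_j\|S_{j-\nu}g_{j,\nu}\|_p^p\le c2^{-\nu\sigma p}\sum_k2^{kp}\mu_k .
$$
Since $\sigma>0$, we can sum over $\nu$, and Case 1 follows.

\smallskip
{\em Case 2: $p\ge2$ and $q<p$.}
Put $Z_j:=(Vf)_j^q$, $v:=p/q>1$, and $Z^\sharp:=\sup_i\bE_i\sum_{j\ge i}Z_j$.
We first recall Garsia's argument \cite{Garsia} for the inequality
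\begin{equation}\label{garsia}
\Big\|\sum_jZ_j\Big\|_v\le v\|Z^\sharp\|_v .
\end{equation}
Let $G_i:=\sum_{j\le i}Z_j$. Only finitely many $Z_j$ are nonzero, and $G_\infty\in L^v$ by Lemma~\ref{lem:one}. We have
$$
G_\infty^v\le v\sum_jZ_jG_j^{v-1}=v\sum_i(G_i^{v-1}-G_{i-1}^{v-1})\sum_{j\ge i}Z_j .
$$
The factor in parentheses is non-negative and $\cD_i$-measurable.
So $\int G_\infty^v\le v\int G_\infty^{v-1}Z^\sharp$, and H\"older's inequality gives \eqref{garsia}.

Fix $x\in R\in\cD_i$. For $j=i+\nu$, $\nu\ge0$, split $(Vf)_j$ into the terms with $n\le\nu$ and those with $n>\nu$.
On $R$ the former depend only on $f_j\ONE_{R^*}$. By \eqref{diagonal}, their contribution to $\bE_i\sum_{j\ge i}Z_j(x)$ is at most
$$
\frac c{|R|}\int_{R^*}\sum_jf_j^q\le c\,\cM_1\Big(\sum_jf_j^q\Big)(x).
$$
For the latter put $H_{i,\nu}:=\sum_{n>\nu}S_iV_{i+\nu,n}f_{i+\nu}$. Then
$$
\Big\langle\sum_{n>\nu}V_{j,n}f_j\Big\rangle_{q,R}\le c2^{\nu\kappa}H_{i,\nu}(x).
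$$
Here we may take $\kappa=0$ if $q\le2$, by H\"older's inequality, and also if $V$ is flat, because the sum is then constant on $R$.
Otherwise \eqref{reverse} allows $\kappa=d(1/2-1/q)<d(1/2-1/p)\le\sigma$. In every case $\kappa<\sigma$, and
$$
Z^\sharp\le c\,\cM_1\Big(\sum_jf_j^q\Big)+c\sum_{\nu\ge0}2^{\nu\kappa q}\sup_iH_{i,\nu}^q .
$$
As $p\ge2$, we have $\|S_iF\|_p\le\|F\|_p$. By Lemma~\ref{lem:one} and $q<p$,
$$
\big\|\sup_iH_{i,\nu}\big\|_p^p\le\sum_i\|H_{i,\nu}\|_p^p\le c2^{-\nu\sigma p}\sum_j\|f_j\|_p^p\le c2^{-\nu\sigma p}\|f\|_Y^p .
$$
Therefore $\|Z^\sharp\|_v\le c\|f\|_Y^q$, and \eqref{garsia} finishes Case 2.

\smallskip
{\em Case 3: $p$ lies strictly between $2$ and $q$.}
By Case 1 or Case 2, and by \eqref{diagonal}, $V$ is bounded on the adapted sequences in $L^2(\ell^q)$ and in $L^q(\ell^q)$.
Fix $t<\min\{1,\tau\}$ and put $\Pi F:=\{(\bE_j|F_j|^t)^{1/t}\}$ for an arbitrary sequence $F=\{F_j\}$.
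The map $\Pi$ is quasi-subadditive, takes values in the adapted sequences, and fixes each of them.
It is bounded on $L^2(\ell^q)$ and $L^q(\ell^q)$ by \eqref{FS}.
The Marcinkiewicz interpolation theorem, applied to $F\mapsto\|V\Pi F\|_{\ell^q}$, gives the estimate on $L^p(\ell^q)$.
The three cases cover all admissible $p\ne q$. \qed

\end{document}
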